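\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{assum}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\eps}{\varepsilon}
\newcommand{\per}{\operatorname{per}}

\title[Multiple $t$-values]{Saha's conjecture and the dimension of the space of alternating multiple $t$-values}
\author{Claude}
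\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe the spans of the convergent motivic multiple $t$-values, with and without alternating signs, as modules over the motivic Lie algebra. Our first main result is Saha's conjecture that every multiple $t$-value is a rational combination of those with entries in $\{1,2\}$ and last entry increased by one. It gives the upper bound in Hoffman's Fibonacci dimension conjecture, with equality for motivic values. Our second main result is that the motivic alternating multiple $t$-values of weight $n\ge 2$ span a space of dimension $3\cdot 2^{n-2}$. The proof uses Lyndon words and a leading term argument modulo two.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Multiple $t$-values were introduced by Hoffman \cite{Hof} as an odd counterpart of multiple zeta values. They are the real numbers
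\[
t(k_1,\dots,k_r)=\sum_{0<n_1<\dots<n_r}\frac{1}{(2n_1-1)^{k_1}\cdots(2n_r-1)^{k_r}}\qquad(k_j\ge1,\ k_r\ge2),
\]
and $k_1+\dots+k_r$ is called the weight. Every multiple $t$-value is a rational combination of Euler sums. By a theorem of Deligne and Goncharov \cite{DG}, those of weight $n$ therefore span a space of dimension at most $F_{n+1}$, where $F_1=F_2=1$, $F_3=2,\dots$ are the Fibonacci numbers. Hoffman \cite[\S2]{Hof} conjectured that for $n\ge2$ the dimension is in fact $F_n$. Saha \cite{Saha} then proposed as a basis the $F_n$ numbers
\begin{equation}\label{eq:saha}
t(k_1,\dots,k_{r-1},k_r+1)\qquad(k_j\in\{1,2\},\ k_1+\dots+k_r=n-1).
\end{equation}

As with multiple zeta values, the linear independence of these real numbers is a problem in transcendence theory, and we do not address it. The remaining content of the two conjectures is that the numbers \eqref{eq:saha} span, and that their motivic lifts form a basis. Murakami \cite{Mur} computed the motivic derivations on multiple $t$-values with all entries at least two. Charlton \cite{Cha} extended this computation and proved that the motivic lifts of \eqref{eq:saha} are linearly independent. This places the motivic dimension between $F_n$ and $F_{n+1}$. He also showed that suitably regularized multiple $t$-values span all Euler sums, so any improvement of the upper bound has to use convergence. Related work on generators of Euler sums and on Galois descent can be found in \cite{CHS,Mac,XZ}.

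Less is known once signs are inserted. The alternating multiple $t$-values
\[
t(\bk;\eps)=\sum_{0<n_1<\dots<n_r}\ \prod_{j=1}^r\frac{\eps_j^{n_j}}{(2n_j-1)^{k_j}}\qquad(\eps_j=\pm1,\ (k_r,\eps_r)\ne(1,1))
\]
are periods of level four, and the general theory bounds the dimension of their span by $2^n$. Xu, Yan and Zhao \cite{XYZ} computed this dimension numerically in low weight and formulated dimension conjectures for it and for several related spaces. Charlton \cite[Idea 3.1]{Cha2} suggested a basis for the regularized values. To our knowledge, the motivic dimension had not been determined.

The paper is arranged as follows. In \S\ref{sec:mot} we recall the action of the motivic Lie algebra at levels two and four, and introduce the largest submodule $\cC$ whose weight one part does not involve $\log 2$ (Definition \ref{def:C}). Its dimension is easy to compute. In \S\ref{sec:t} we show that the convergent $t$-values span a submodule (Proposition \ref{pro:stable}), which must then lie in $\cC$. Together with Charlton's theorem, this proves Saha's conjecture and the upper bound in Hoffman's conjecture (Theorem \ref{thm:two}). In \S\ref{sec:alt} we prove that the alternating values also fill $\cC$, so that they span a space of dimension $3\cdot2^{n-2}$ (Theorem \ref{thm:four}). Here we follow Deligne \cite{Del} and Glanois \cite{Gla} in passing to the depth-graded action and reducing it modulo two. The new ingredient is a filtration by the number and positions of sign changes, for which the action becomes triangular (Proposition \ref{pro:leading}). As an application, $\pi^2$ times any Euler sum is a combination of convergent multiple $t$-values (Corollary \ref{cor:final}).

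\section*{Future work}
Our proof at level four does not produce an explicit basis, and it would be good to find one resembling \eqref{eq:saha}. The proof of Proposition \ref{pro:stable} also applies to signs that are fourth roots of unity. This raises the question of whether the analogue of Theorem \ref{thm:four} holds at level eight.

\section{Motivic iterated integrals}\label{sec:mot}

\subsection{Notation}
Fix $N\in\{2,4\}$ and let $\mu_N$ be the group of $N$-th roots of unity. We consider $\Q$-linear combinations of words in the letters $\omega_a=dx/(x-a)$, where $a\in\{0\}\cup\mu_N$. The \emph{weight} of a word is its length, and its \emph{depth} is the number of its letters different from $\omega_0$.

Let $I^\fm(w)$ be the motivic iterated integral of $w$ from $0$ to $1$. These elements span a graded $\Q$-algebra $\cH=\bigoplus_n\cH_n$. The map $I^\fm$ respects the shuffle product and kills $\omega_0$ and $\omega_1$. There is a period homomorphism $\per\colon\cH\to\mathbb C$. Given $\bk=(k_1,\dots,k_r)$ and $\eta\in\mu_N^r$ with $(k_r,\eta_r)\ne(1,1)$, put
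\begin{equation}\label{eq:zeta}
\zeta^\fm(\bk;\eta)=(-1)^rI^\fm(\omega_{a_1}\omega_0^{k_1-1}\cdots\omega_{a_r}\omega_0^{k_r-1}),\qquad a_j=(\eta_j\cdots\eta_r)^{-1}.
\end{equation}
The period of this element is $\sum_{0<m_1<\dots<m_r}\prod_j\eta_j^{m_j}m_j^{-k_j}$. The elements \eqref{eq:zeta} obey the same stuffle product formula as these series (see \cite{Gon2,Rac}).

We write $\ell=I^\fm(\omega_{-1})$, which has period $\log2$. If $N=2$, let $\tau=\zeta^\fm(2)$. If $N=4$, let $\tau=I^\fm(\omega_i-\omega_{-i})$, which equals $(2\pi i)^\fm/4$. Set $\cA=\cH/\tau\cH$, and denote the projection by $\xi\mapsto\bar\xi$.

\subsection{Reminder on the motivic Lie algebra}
The next two theorems come from \cite{DG,Del} and \cite{Gon1,Bro}, respectively. Both are presented for our values of $N$ in \cite[\S\S2--3]{Gla}.

\begin{theorem}[Deligne--Goncharov, Deligne]\label{thm:DG}
There is a graded Lie algebra $\fu$ which acts on $\cH$ by derivations and kills $\tau$, with $\fu_k$ lowering the weight by $k$. It has the following properties.
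\begin{enumerate}
\item It is free on generators $\sigma_k\in\fu_k$, where $k\ge1$ is odd if $N=2$ and arbitrary if $N=4$.
\item Let $\cU$ be its enveloping algebra. The pairings $\cU_n\times\cA_n\to\Q$, $\langle u,\bar\xi\rangle=u\xi$, are perfect, and the product of $\cA$ is dual to the coproduct of $\cU$. In particular, $\fu_n$ is dual to the space of indecomposables of $\cA$ of weight $n$.
\item There is an isomorphism of graded algebras $\cH\cong\cA\otimes\Q[\tau]$.
\end{enumerate}
\end{theorem}

Let $\sigma\in\fu_k$. For a word $v$ of weight $k$, let $\varphi(v)=\sigma I^\fm(v)\in\Q$. For $b\in\mu_N$, let $\varphi^b$ be the composition of $\varphi$ with the substitution $\omega_a\mapsto\omega_{a/b}$. Put $\varphi^0=0$.

\begin{theorem}[Goncharov, Brown]\label{thm:GB}
We have $\sigma I^\fm(w)=I^\fm(\partial_\sigma w)$, where $\partial_\sigma$ sends $\omega_{a_1}\cdots\omega_{a_n}$ to
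\begin{equation}\label{eq:der}
\sum_{p=0}^{n-k}(\varphi^{a_{p+k+1}}-\varphi^{a_p})(\omega_{a_{p+1}}\cdots\omega_{a_{p+k}})\cdot\omega_{a_1}\cdots\omega_{a_p}\omega_{a_{p+k+1}}\cdots\omega_{a_n},
\end{equation}
with $a_0=0$ and $a_{n+1}=1$.
\end{theorem}

This is the usual formula for the infinitesimal coaction. We have rewritten the integral from $a_p$ to $a_{p+k+1}$, modulo products, by composing paths through $0$ and rotating.

Set $c_\eta=\varphi(\omega_\eta\omega_0^{k-1})$ for $\eta\in\mu_N$. The form $\varphi$ vanishes on shuffle products of non-empty words, and on $\omega_0$. It follows that
\begin{equation}\label{eq:depthone}
\varphi(\omega_0^k)=0,\qquad\varphi(\omega_0^a\omega_\eta\omega_0^b)=(-1)^a\binom{k-1}{a}c_\eta\quad(a+b=k-1).
\end{equation}
In particular, $\partial_\sigma$ lowers the depth by at least one. By \cite[Th\'eor\`eme 6.8]{DG} (see also \cite[\S3]{Gla}), the $c_\eta$ all vanish if and only if $\sigma\in[\fu,\fu]$. They satisfy
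\begin{equation}\label{eq:dist}
c_{\eta^{-1}}=(-1)^{k-1}c_\eta,\qquad c_{\eta^2}=2^{k-1}(c_\eta+c_{-\eta})\quad\text{if }(k,\eta^2)\ne(1,1),
\end{equation}
and $c_1=0$ if $k=1$. We normalize $\sigma_1$ by $\sigma_1\ell=1$, and abbreviate $\partial_k=\partial_{\sigma_k}$.

\subsection{The submodule $\cC$}

\begin{definition}\label{def:C}
Let $\cC=\bigoplus_n\cC_n$, where $\cC_0=\Q$ and
\[
\cC_n=\{\xi\in\cH_n\mid\sigma_1u\,\xi=0\text{ for all }u\in\cU_{n-1}\}\qquad(n\ge1).
\]
\end{definition}

Define $d\colon\cA\to\cA$ by $\langle u,df\rangle=\langle\sigma_1u,f\rangle$.

\begin{lemma}\label{lem:C}
The following hold.
\begin{enumerate}
\item $\cC$ is the preimage of $\ker d$ in $\cH$. In particular, it contains $\tau\cH$.
\item If $f_0,\dots,f_m$ and $\sum_bf_b\bar\ell^{\,b}$ lie in $\ker d$, then $f_b=0$ for all $b\ge1$.
\item $\cC$ contains every graded $\cU$-submodule $V\subseteq\cH$ with $\sigma_1V_1=0$.
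\item For $n\ge2$, we have $\dim\cC_n=F_n$ if $N=2$, and $\dim\cC_n=3\cdot2^{n-2}$ if $N=4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (1) and (3) follow from the definition. Since $\sigma_1$ is primitive, $d$ is a derivation, and $d\bar\ell=1$. If $m\ge1$, applying $d^m$ to the sum in (2) gives $m!f_m=0$. Part (2) follows by induction on $m$.

The algebra $\cU$ is free, so $u\mapsto\sigma_1u$ is injective. Hence $\dim\cC_n=\dim\cH_n-\dim\cU_{n-1}$. For $N=2$, the Hilbert series of $\cH$ and $\cU$ are $1/(1-q-q^2)$ and $(1-q^2)/(1-q-q^2)$. Thus $\dim\cC_n=F_{n+1}-F_{n-1}$ for $n\ge2$. For $N=4$, they are $1/(1-2q)$ and $(1-q)/(1-2q)$, and we get $2^n-2^{n-2}$.
\end{proof}

\subsection{Lyndon words}
Choose a total order on the generators $\sigma_k$ in which those with $k$ even precede those with $k$ odd, and $\sigma_1$ is the largest. We order the monomials of $\cU$ lexicographically. A monomial is \emph{Lyndon} if it is smaller than all its proper right factors. A Lyndon monomial begins with its smallest letter, and it is not a proper power of a letter.

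\begin{lemma}\label{lem:lyndon}
Let $\sigma\in\fu_n$ be non-zero and homogeneous with respect to the length of monomials. Suppose that its coefficients in the monomial basis of $\cU$ are coprime integers. Then some Lyndon monomial has odd coefficient in $\sigma$.
\end{lemma}

\begin{proof}
The free Lie algebra has a basis $\{P_\nu\}$ indexed by Lyndon monomials, where $P_\nu$ is the sum of $\nu$ and an integral combination of larger monomials \cite[Theorems 4.9, 5.1]{Reu}. By triangularity, the coordinates of $\sigma$ in this basis are integers. They are not all even. The smallest $\nu$ with odd coordinate has odd coefficient in $\sigma$.
\end{proof}

\section{Convergent $t$-values and Saha's conjecture}\label{sec:t}

\subsection{$t$-words}
For $y\in\mu_{N/2}$, fix the square root $\sqrt1=1$ or $\sqrt{-1}=i$, and put
\[
E_y=\omega_{\sqrt y}+\omega_{-\sqrt y},\qquad O_y=\omega_{\sqrt y}-\omega_{-\sqrt y}.
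\]
The substitution $\iota\colon\omega_a\mapsto\omega_{-a}$ fixes $\omega_0$ and $E_y$, and changes the sign of $O_y$.

\begin{definition}
A \emph{$t$-word} of depth $r\ge1$ is a product
\begin{equation}\label{eq:tword}
w=O_{y_1}\omega_0^{k_1-1}E_{y_2}\omega_0^{k_2-1}\cdots E_{y_r}\omega_0^{k_r-1}.
\end{equation}
It is \emph{admissible} if $(k_r,y_r)\ne(1,1)$. Let $\cT\subseteq\cH$ be the span of $1$ and the elements $I^\fm(w)$ with $w$ an admissible $t$-word. Let $\cT^\circ\subseteq\cT$ be the span of $1$ and those $I^\fm(w)$ for which, in addition, the depth of $w$ is less than its weight.
\end{definition}

For $\eps\in\mu_{N/2}^r$ with $(k_r,\eps_r)\ne(1,1)$, the \emph{motivic (alternating) multiple $t$-value} is
\begin{equation}\label{eq:tm}
t^\fm(\bk;\eps)=2^{-r}\sum_{s\in\{\pm1\}^r}s_1\cdots s_r\,\zeta^\fm(\bk;s_1\sqrt{\eps_1},\dots,s_r\sqrt{\eps_r}).
\end{equation}
The sum over $s$ restricts all the summation variables $m_j$ to odd integers. Hence
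\begin{equation}\label{eq:per}
\per t^\fm(\bk;\eps)=i^{-b}\,t(\bk;\eps),\qquad b=\#\{j\mid\eps_j=-1\}.
\end{equation}
For $N=2$, formula \eqref{eq:tm} is the definition used in \cite{Mur,Cha}.

\begin{lemma}\label{lem:algebra}
The elements $t^\fm(\bk;\eps)$ and $1$ span $\cT$. Both $\cT$ and $\cT^\circ$ are subalgebras of $\cH$.
\end{lemma}

\begin{proof}
Substitute \eqref{eq:zeta} into \eqref{eq:tm}. As $s$ varies, the $a_j$ run independently through the square roots of $y_j=\eps_j\cdots\eps_r$. The factor $s_1\cdots s_r$ depends only on $a_1$, and changes sign with it. Therefore $t^\fm(\bk;\eps)=\pm2^{-r}I^\fm(w)$, with $w$ as in \eqref{eq:tword}. This proves the first statement.

Now apply the stuffle product formula to a product of two sums \eqref{eq:tm}, of depths $r$ and $r'$. Interleaving and merging summation variables preserves the condition that they are odd, as well as convergence. The result is a sum of elements $\pm t^\fm$ of depth at most $r+r'$. This proves the second statement.
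\end{proof}

\subsection{Stability under the motivic Lie algebra}
For $N=2$, explicit formulas for $\partial_\sigma$ on $t$-words are given in \cite{Mur,Cha}. What we need is that the divergent terms cancel.

\begin{prop}\label{pro:stable}
Let $w$ be an admissible $t$-word of weight $n$, and let $\sigma\in\fu_k$ with $k<n$. Then $\partial_\sigma w$ is a linear combination of admissible $t$-words. Consequently, $\cT\subseteq\cC$.
\end{prop}

\begin{proof}
Write $w=X_1\cdots X_n$, where each $X_j$ is $\omega_0$, $E_y$ or $O_y$. The letters $\omega_a$ occurring in $X_j$ all have the same value of $a^2$, which we call $e_j$. Put $e_{n+1}=1$. We consider the $p$-th summand of \eqref{eq:der}, and abbreviate $v=X_{p+1}\cdots X_{p+k}$. Note that $\varphi^{-b}(v)=\varphi^b(\iota v)$.

Suppose that $p\ge1$. Then $\iota v=v$, so $\varphi^b(v)$ depends only on $b^2$. The summand is therefore
\[
(\varphi^b(v)-\varphi^a(v))\cdot X_1\cdots X_pX_{p+k+1}\cdots X_n,\qquad a^2=e_p,\quad b^2=e_{p+k+1},
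\]
which is a multiple of a $t$-word. If $p+k<n$, this word ends in $X_n$ and is admissible. If $p+k=n$, it fails to be admissible only when $e_p=1$. In that case $a^2=b^2$, and the coefficient is zero.

Suppose that $p=0$. Then $\iota v=-v$, so $\varphi^{-b}(v)=-\varphi^b(v)$. If $X_{k+1}=\omega_0$, the summand is zero. If $X_{k+1}=E_y$, it equals
\[
\varphi^{\sqrt y}(v)\cdot O_yX_{k+2}\cdots X_n.
\]
This $t$-word is admissible if $k+1<n$, because it ends in $X_n$. If $k+1=n$, it is admissible because $E_y=X_n$ forces $y\ne1$.

It follows that $\cT$ is a $\cU$-submodule. We have $\cT_1=0$ for $N=2$ and $\cT_1=\Q\tau$ for $N=4$. In both cases $\sigma_1\cT_1=0$, and part (3) of Lemma \ref{lem:C} applies.
\end{proof}

\subsection{Level two}

\begin{theorem}[Charlton {\cite[Theorem 1.2]{Cha}}]\label{thm:charlton}
The motivic lifts of the numbers \eqref{eq:saha} are linearly independent.
\end{theorem}

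\begin{theorem}\label{thm:two}
Let $N=2$ and $n\ge2$. Then:
\begin{enumerate}
\item $\cT_n=\cC_n$, and this space has dimension $F_n$.
\item The motivic lifts of the numbers \eqref{eq:saha} form a basis of $\cT_n$.
\item Every convergent multiple $t$-value of weight $n$ is a $\Q$-linear combination of the numbers \eqref{eq:saha}. In particular, these values span a space of dimension at most $F_n$.
\end{enumerate}
\end{theorem}

\begin{proof}
There are $F_n$ compositions of $n-1$ with parts in $\{1,2\}$. By Theorem \ref{thm:charlton}, Proposition \ref{pro:stable} and part (4) of Lemma \ref{lem:C},
\[
F_n\le\dim\cT_n\le\dim\cC_n=F_n.
\]
This proves (1) and (2). Applying the period map gives (3).
\end{proof}

\section{Alternating $t$-values}\label{sec:alt}

\begin{assum}
For the rest of the paper, $N=4$. Objects of level two carry the superscript $(2)$.
\end{assum}

\subsection{Choice of generators}
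By \eqref{eq:dist}, each $c_\eta$ is determined by $c_i$. We may therefore rescale $\sigma_k$ so that $c_i=1/2$. For $k=1$, this agrees with our earlier normalization. Solving \eqref{eq:dist}, we find that $c_{\pm1}=0$ and $c_{-i}=-1/2$ if $k$ is even. If $k$ is odd, then $c_{-i}=1/2$ and $c_{-1}=2^{k-1}$. Moreover, $c_1=2^{2k-2}/(1-2^{k-1})$ for odd $k\ge3$. Put
\[
\alpha=c_1+c_{-1},\quad\beta=c_i+c_{-i},\quad\gamma=c_1-c_{-1},\quad\delta=c_i-c_{-i}.
\]
These numbers lie in the localization $\Z_{(2)}$, and
\begin{equation}\label{eq:table}
\begin{aligned}
(\alpha,\beta,\gamma,\delta)&=(0,0,0,1)&&\text{if $k$ is even},\\
(\alpha,\beta,\gamma,\delta)&\equiv(0,1,0,0)\pmod 2&&\text{if $k\ge3$ is odd},\\
(\alpha,\beta,\gamma,\delta)&=(1,1,-1,0)&&\text{if $k=1$}.
\end{aligned}
\end{equation}

The inclusion $\cH^{(2)}\subseteq\cH$ is compatible with a homomorphism $\rho\colon\fu\to\fu^{(2)}$ (see \cite{Gla}). For odd $k$ we have $c_{-1}\ne0$, so the elements $\rho(\sigma_k)$ with $k$ odd freely generate $\fu^{(2)}$. After subtracting a Lie polynomial in the odd generators from each even generator, we may assume that $\rho(\sigma_k)=0$ for even $k$. This does not change the numbers $c_\eta$. Now $\ker\rho$ consists of the Lie polynomials all of whose monomials contain an even generator.

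\subsection{The depth-graded action}
We call $y=(y_1,\dots,y_r)\in\{\pm1\}^r$ the \emph{colouring} of the $t$-word \eqref{eq:tword}, and always set $y_{r+1}=1$. A linear form $f$ on the $t$-words of depth $r$ and a given weight is encoded by the polynomials
\[
f_y(x_1,\dots,x_r)=\sum_{k_1,\dots,k_r}f(w)\,x_1^{k_1-1}\cdots x_r^{k_r-1},
\]
with $w$ as in \eqref{eq:tword}. We write $f=\sum_yf_y\,[y]$. A form of depth zero is a scalar, namely its value on the empty word. For a sequence $z$, let $z^{(j)}$ be the sequence obtained by deleting the $j$-th entry.

Let $\partial_k'$ be the part of $\partial_k$ that lowers the depth by exactly one. Put $\kappa(y,y')=\alpha$ if $y=y'$, and $\kappa(y,y')=\beta$ otherwise. Put $\lambda(y,y')=\gamma$ if $y=y'$, and $\lambda(y,y')=y'\delta$ otherwise.

\begin{lemma}\label{lem:graded}
If $f$ is a form of depth $r-1$, then
\begin{equation}\label{eq:graded}
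\begin{aligned}
(f\circ\partial_k')_y={}&\lambda(y_1,y_2)\,x_1^{k-1}f_{y^{(1)}}(x^{(1)})\\
&+\sum_{j=2}^r(x_j-x_{j-1})^{k-1}\kappa(y_j,y_{j+1})f_{y^{(j)}}(x^{(j)})\\
&-\sum_{j=2}^r(x_j-x_{j-1})^{k-1}\kappa(y_{j-1},y_j)f_{y^{(j)}}(x^{(j-1)}).
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Directly from the definitions,
\[
\varphi^{\pm\sqrt{y'}}(E_y\omega_0^{k-1})=\kappa(y,y'),\qquad\varphi^{\pm\sqrt{y'}}(O_y\omega_0^{k-1})=\pm\lambda(y,y').
\]
The operator $\partial_k'$ collects the terms of \eqref{eq:der} in which the deleted subword contains exactly one letter other than $\omega_0$. Suppose that this is the $j$-th such letter of $w$.

The term $\varphi^{a_{p+k+1}}$ vanishes unless $a_{p+k+1}\ne0$. In that case the subword contains all $k_j-1$ copies of $\omega_0$ following this letter, and some number $a$ of the copies preceding it. If $j=1$, then $a=0$, and we obtain the first line of \eqref{eq:graded}, as in the proof of Proposition \ref{pro:stable}. If $j\ge2$, the coefficient is $(-1)^a\binom{k-1}{a}\kappa(y_j,y_{j+1})$ by \eqref{eq:depthone}, and $k_{j-1}$ is replaced by $k_{j-1}-a$. Summing over $a$ gives the second line.

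The term $-\varphi^{a_p}$ vanishes unless $a_p\ne0$. In that case $j\ge2$, and the subword contains all $k_{j-1}-1$ copies of $\omega_0$ preceding the letter. The remaining copies of $\omega_0$ that followed it now follow the $(j-1)$-st letter. By \eqref{eq:depthone} again, this gives the third line.
\end{proof}

\begin{lemma}\label{lem:one}
Let $k=1$, and put $h_j=f_{y^{(j)}}(x^{(j)})$ if $y_j=y_{j+1}$ and $h_j=0$ otherwise. For $r\ge2$, the terms of \eqref{eq:graded} involving $\alpha$ or $\gamma$ add up to $h_r-2h_1$. Moreover,
\begin{equation}\label{eq:tau}
\partial_1(O_{-1}E_{-1}^m)=-O_{-1}E_{-1}^{m-1}\qquad(m\ge1).
\end{equation}
\end{lemma}

\begin{proof}
If $y_{j-1}=y_j$, then $y^{(j)}=y^{(j-1)}$. By \eqref{eq:table}, the terms in question add up to $-h_1+\sum_{j=2}^r(h_j-h_{j-1})=h_r-2h_1$.

Note that $\partial_1=\partial_1'$. For the colouring $(-1,\dots,-1)$ we have $h_r=0$, and the only term involving $\beta$ is the one with $j=r$ in the second line. The total coefficient is $1-2=-1$, which proves \eqref{eq:tau}.
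\end{proof}

\begin{remark}
The period of $I^\fm(O_{-1}E_{-1})$ is $2iG-\frac{\pi i}{2}\log2$, where $G$ is Catalan's constant. Since $\per\tau=\pi i/2$, this is consistent with \eqref{eq:tau}.
\end{remark}

\subsection{Reduction modulo two}
Let $M_r=\bigoplus_{y\in\{\pm1\}^r}\mathbb F_2[x_1,\dots,x_r]\,[y]$. For $r\ge1$ and $1\le s\le r$, we define linear maps $M_r\to M_{r+1}$ as follows, where $x=(x_1,\dots,x_{r+1})$:
\begin{align*}
P_k(g\,[y])&=x_1^{k-1}g(x^{(1)})\,[-y_1,y_1,\dots,y_r],\\
R_{k,s}(g\,[y])&=(x_{s+1}-x_s)^{k-1}g(x^{(s+1)})\,[y_1,\dots,y_s,-y_{s+1},y_{s+1},\dots,y_r],\\
L_{k,s}(g\,[y])&=(x_{s+1}-x_s)^{k-1}g(x^{(s)})\,[y_1,\dots,y_s,-y_s,y_{s+1},\dots,y_r].
\end{align*}
Set $S_k=P_k$ if $k$ is even, and $S_k=\sum_s(R_{k,s}+L_{k,s})$ if $k$ is odd. Given $\bk=(k_1,\dots,k_r)$, let
\[
g_\bk=\begin{cases}S_{k_r}\cdots S_{k_2}\bigl(x_1^{k_1-1}[-1]\bigr)&\text{if $k_1$ is even},\\0&\text{if $k_1$ is odd}.\end{cases}
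\]
We view $g_\bk\in M_r$ as an $\mathbb F_2$-valued function on $t$-words of depth $r$.

\begin{lemma}\label{lem:modtwo}
Let $w$ be an admissible $t$-word of depth $r$ and weight $k_1+\dots+k_r$. Then $\sigma_{k_1}\cdots\sigma_{k_r}I^\fm(w)$ lies in $\Z_{(2)}$ and is congruent to $g_\bk(w)$ modulo two. Monomials of the same weight and of length greater than $r$ kill $I^\fm(w)$.
\end{lemma}

\begin{proof}
Each $\partial_k$ lowers the depth, and a $t$-word has positive depth. By Proposition \ref{pro:stable}, this implies the last statement. It also shows that the number in question equals $\partial_{k_1}'\cdots\partial_{k_r}'w$. Integrality now follows from \eqref{eq:table} and \eqref{eq:graded}.

We prove the congruence by induction on $r$. If $r=1$, the value is $\delta$ for $y_1=-1$ and $\gamma$ for $y_1=1$. The latter case occurs only for $k_1\ge2$, when $\gamma$ is even. The claim thus follows from \eqref{eq:table}.

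Let $r\ge2$ and $k=k_r$. Since $\partial_k'w$ involves only admissible $t$-words, it suffices to show that $f\circ\partial_k'$ and $S_kf$ agree modulo two on admissible $t$-words, for every $\Z_{(2)}$-valued form $f$ of depth $r-1$. The terms of \eqref{eq:graded} involving $\delta$ give $P_k$. The terms involving $\beta$ in the second and third lines give $R_{k,j-1}$ and $L_{k,j-1}$, respectively. If $k\ge2$, the remaining terms are even by \eqref{eq:table}. If $k=1$, they are congruent to $h_r$ by Lemma \ref{lem:one}. But $h_r$ is zero unless $y_r=1$, and it does not involve $x_r$. It therefore vanishes on admissible $t$-words.
\end{proof}

\subsection{Leading colourings}
A \emph{change} of a colouring $y\in\{\pm1\}^r$ is an index $s\in\{1,\dots,r\}$ with $y_s\ne y_{s+1}$. Since $y_{r+1}=1$, a colouring is determined by its set of changes.

Let $\bk=(k_1,\dots,k_r)$ with $k_1$ even. The \emph{type} of $\bk$ is the sequence $1=p_1<\dots<p_h$ of positions of its even entries. Put $p_{h+1}=r+1$. The \emph{leading colouring} of this type is the colouring with changes $r+1-p_j$ for $1\le j\le h$. For $p_j\le l<p_{j+1}$, let
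\[
m=r+2-p_{j+1}+l-p_j,\qquad z_l=\begin{cases}x_m&\text{if }l=p_j,\\x_m-x_{m-1}&\text{otherwise}.\end{cases}
\]
The map $l\mapsto m$ permutes $\{1,\dots,r\}$. Hence $z_1,\dots,z_r$ is a basis of the space of linear forms over $\mathbb F_2$. It depends only on $r$ and the type.

\begin{prop}\label{pro:leading}
Let $\bk$ have type $(p_1,\dots,p_h)$. Then:
\begin{enumerate}
\item Every colouring occurring in $g_\bk$ has at least $h$ changes.
\item If such a colouring has exactly $h$ changes $s_1>\dots>s_h$, then $s_j\le r+1-p_j$ for all $j$.
\item The coefficient of the leading colouring in $g_\bk$ is $z_1^{k_1-1}\cdots z_r^{k_r-1}$.
\end{enumerate}
\end{prop}

\begin{proof}
We first record the effect of each operator on the changes of a colouring.
\begin{itemize}
\item $P_k$ increases every change by one and creates the new change $1$.
\item If $s$ is not a change, then $R_{k,s}$ and $L_{k,s}$ increase the number of changes by two.
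\item If $s$ is a change, then $R_{k,s}$ increases the changes $s'\ge s$ by one and fixes the others. Likewise, $L_{k,s}$ increases the changes $s'>s$ by one and fixes the others.
\end{itemize}

We argue by induction on $r$, the case $r=1$ being clear. Suppose that an entry $k$ is appended to $\bk$. Then each bound $r+1-p_j$ increases by one.

If $k$ is even, then $h$ increases by one, and the new bound is $1$. All three statements follow from the description of $P_k$.

Let $k$ be odd. No operator decreases the number of changes, which proves (1). A colouring with exactly $h$ changes can arise only from a colouring with exactly $h$ changes, through an operator of the third kind. Such an operator increases each change by at most one, which proves (2). To reach the new leading colouring, we must start from the old one and increase every change. The only operator that does so is $R_{k,s}$, where $s=r+1-p_h$ is the smallest change. It renames $x_m$ as $x_{m+1}$ for $m>s$ and multiplies by $(x_{s+1}-x_s)^{k-1}$. This proves (3).
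\end{proof}

\begin{corollary}\label{cor:indep}
Every non-empty sum of elements $g_\bk$, over distinct sequences $\bk$ of length $r$ with $k_1$ even, is non-zero on some admissible $t$-word.
\end{corollary}

\begin{proof}
Among the types occurring in the sum, consider those with $h$ minimal, and choose the lexicographically smallest one. By parts (1) and (2) of Proposition \ref{pro:leading}, its leading colouring $y$ does not occur in $g_\bk$ for any other type in the sum. By part (3), the coefficient of $[y]$ is a non-empty sum of distinct monomials in $z_1,\dots,z_r$, so it is non-zero. Since $p_1=1$, the index $r$ is a change of $y$. Hence $y_r=-1$, and every $t$-word with colouring $y$ is admissible.
\end{proof}

\subsection{Algebra generators}

\begin{prop}\label{pro:detect}
Let $n\ge2$ and $0\ne\sigma\in\fu_n$. Then $\sigma\cT_n^\circ\ne0$.
\end{prop}

\begin{proof}
Suppose first that $\rho(\sigma)\ne0$. By Lemma \ref{lem:lyndon}, applied at level two to a component of fixed length, $\rho(\sigma)$ involves a Lyndon monomial. This monomial has weight at least two, so it does not begin with the largest letter $\sigma_1$. Hence $\rho(\sigma)\notin\sigma_1\cU^{(2)}$, and by duality $\rho(\sigma)$ does not kill $\cC_n^{(2)}$. By Theorem \ref{thm:two}, $\cC_n^{(2)}=\cT_n^{(2)}$. This space lies in $\cT_n^\circ$, because admissible $t$-words of level two end in $\omega_0$.

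Now suppose that $\rho(\sigma)=0$, so that every monomial of $\sigma$ contains an even generator. Let $r$ be the smallest length of these monomials. Then $r<n$. The part $\sigma'$ of $\sigma$ of length $r$ is again a Lie polynomial. After rescaling $\sigma$, we can write
\[
\sigma'=\sum_\bk b_\bk\,\sigma_{k_1}\cdots\sigma_{k_r}
\]
with coprime integers $b_\bk$. By Lemma \ref{lem:lyndon}, $b_\bk$ is odd for some Lyndon monomial. This monomial begins with its smallest letter, so $k_1$ is even. By Corollary \ref{cor:indep}, there is an admissible $t$-word $w$ of depth $r$ and weight $n$ with $\sum_\bk b_\bk g_\bk(w)\ne0$. By Lemma \ref{lem:modtwo}, $\sigma I^\fm(w)=\sigma'I^\fm(w)$ is a unit in $\Z_{(2)}$. Finally, $I^\fm(w)\in\cT_n^\circ$ because $r<n$.
\end{proof}

\begin{corollary}\label{cor:gen}
The algebra $\cH$ is generated by $\cT^\circ$, $\tau$ and $\ell$. Moreover, $\cC=\cT^\circ+\tau\cH$.
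\end{corollary}

\begin{proof}
By Proposition \ref{pro:detect} and part (2) of Theorem \ref{thm:DG}, $\cT_n^\circ$ surjects onto the indecomposables of $\cA$ in each weight $n\ge2$. Since $\cA_1=\Q\bar\ell$, the algebra $\cA$ is generated by $\bar\ell$ and the image of $\cT^\circ$. The first statement follows by induction on the weight.

Let $\xi\in\cC$. Since $\cT^\circ$ is an algebra, we can write $\bar\xi=\sum_b\bar\theta_b\bar\ell^{\,b}$ with $\theta_b\in\cT^\circ$. By Proposition \ref{pro:stable}, $\bar\xi$ and all the $\bar\theta_b$ lie in $\ker d$. Part (2) of Lemma \ref{lem:C} gives $\bar\xi=\bar\theta_0$. Thus $\cC\subseteq\cT^\circ+\tau\cH$, and the reverse inclusion is clear.
\end{proof}

\begin{lemma}\label{lem:tau}
We have $\tau\ell^m\in\cT$ for all $m\ge0$.
\end{lemma}

\begin{proof}
We use induction on $m$. For $m=0$, we have $\tau=I^\fm(O_{-1})\in\cT$. Let $m\ge1$ and put $\xi=I^\fm(O_{-1}E_{-1}^m)\in\cT_{m+1}$. By Proposition \ref{pro:stable} and Corollary \ref{cor:gen}, we can write
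\[
\xi=\theta+\tau\chi\qquad(\theta\in\cT_{m+1}^\circ,\ \chi\in\cH_m).
\]
The operator $\partial_1$ never deletes the letter $\omega_0$, and no $t$-word of weight one contains this letter. Hence $\sigma_1^m\theta=0$. On the other hand, $\sigma_1^m\xi=(-1)^m\tau$ by \eqref{eq:tau}. It follows that $\sigma_1^m\chi=(-1)^m$.

Since $\tau\in\cT$, Corollary \ref{cor:gen} allows us to write $\chi=\sum_{b=0}^m\chi_b\ell^b$ with $\chi_b\in\cT_{m-b}$. By the Leibniz rule, $\sigma_1^m(\chi_b\ell^b)$ is a multiple of $\sigma_1^{m-b}\chi_b$. For $b<m$ this is zero, because $\chi_b\in\cC_{m-b}$. Therefore $\chi_m$ is a non-zero rational number, and
\[
\chi_m\,\tau\ell^m=\xi-\theta-\sum_{b<m}\chi_b\cdot\tau\ell^b.
\]
The right-hand side lies in $\cT$, by induction and Lemma \ref{lem:algebra}.
\end{proof}

\subsection{Level four}

\begin{theorem}\label{thm:four}
Let $N=4$. Then:
\begin{enumerate}
\item $\cT=\cC$.
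\item For $n\ge2$, the convergent motivic alternating multiple $t$-values of weight $n$ span a space of dimension $3\cdot2^{n-2}$.
\item $\cH$ is generated as an algebra by $\cT$ and $\ell$.
\item For $n\ge2$, the real numbers $t(\bk;\eps)$ of weight $n$ span a $\Q$-vector space of dimension at most $3\cdot2^{n-2}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (3) follows from Corollary \ref{cor:gen}, since $\tau\in\cT$. By (3) and Lemmas \ref{lem:algebra} and \ref{lem:tau},
\[
\tau\cH=\sum_{m\ge0}\cT\cdot\tau\ell^m\subseteq\cT.
\]
Hence $\cC=\cT^\circ+\tau\cH\subseteq\cT$, and Proposition \ref{pro:stable} gives (1). Part (2) now follows from part (4) of Lemma \ref{lem:C}. By \eqref{eq:per}, the $\Q$-linear map $\operatorname{Re}\per+\operatorname{Im}\per$ sends $t^\fm(\bk;\eps)$ to $\pm t(\bk;\eps)$. This proves (4).
\end{proof}

\begin{remark}
Grothendieck's period conjecture predicts that $\per$ is injective on $\cH\otimes\Q(i)$. If so, the bounds in part (3) of Theorem \ref{thm:two} and part (4) of Theorem \ref{thm:four} are equalities. The bounds themselves, and the corollary below, are unconditional.
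\end{remark}

\begin{corollary}\label{cor:final}
The following hold.
\begin{enumerate}
\item The product of $\pi^2$ and any Euler sum is a $\Q$-linear combination of convergent multiple $t$-values.
\item The product of $\pi$ and the real or imaginary part of any multiple zeta value of level four is a $\Q$-linear combination of convergent alternating multiple $t$-values.
\item $\cT\cap\cH^{(2)}=\cT^{(2)}$. That is, a motivic Euler sum which is a combination of convergent alternating $t$-values is already a combination of convergent non-alternating ones.
\end{enumerate}
\end{corollary}

\begin{proof}
At both levels, $\tau\cH\subseteq\cC=\cT$. Taking periods and using \eqref{eq:per} gives (1) and (2). The map $\cU\to\cU^{(2)}$ induced by $\rho$ is surjective and sends $\sigma_1$ to $\sigma_1$. Hence $\cC\cap\cH^{(2)}=\cC^{(2)}$, and (3) follows from Theorems \ref{thm:two} and \ref{thm:four}.
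\end{proof}

\end{document}
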